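\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
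\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Fields of Rationality at Squarefree Level]{Fields of Rationality of Automorphic Representations: Growth at Squarefree Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degree of $\QQ(\pi)$ for automorphic representations $\pi$ of definite unitary groups in $n$ variables at Iwahori level $N$, where equidistribution arguments give lower bounds of size at most $\log\log N$. At a split prime level $p$ and in weight $\xi$, we show that $[\QQ(\pi):\QQ]\gg_\xi(\log p)^{1/2}$ outside a proportion $\delta(\xi)+O(1/p)$ of the family. Here $\delta(\xi)$ is the number of dominant weights of $\xi$ divided by $\dim\xi$. For $n\geq3$ it tends to zero as $\xi$ moves away from the walls. If the central weight of $\xi$ is not divisible by $n$, we show that $[\QQ(\pi):\QQ]\gg_\xi\log N$ at split squarefree levels, with a power saving in the number of exceptions. This answers a question of Serre and of Shin and Templier for these families. The proofs count Hecke eigensystems modulo a prime dividing the level, and they use the recently announced zero-free half-plane for Dedekind zeta functions.
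\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a CM field with maximal totally real subfield $F$, and let $G$ be a unitary group in $n\geq2$ variables attached to $E/F$. We ask how large the field of rationality of a typical automorphic representation of $G$ must be.

\begin{defn}
For an automorphic representation $\pi$ and $\sigma\in\Aut(\CC)$, put ${}^\sigma\pi^\infty=\pi^\infty\otimes_{\CC,\sigma}\CC$. The \emph{field of rationality} $\QQ(\pi)$ is the fixed field of $\{\sigma:{}^\sigma\pi^\infty\cong\pi^\infty\}$. For a family $\Fam$ of automorphic representations and a real number $A$, let $\Fam^{\leq A}$ consist of the $\pi\in\Fam$ with $[\QQ(\pi):\QQ]\leq A$.
\end{defn}

Serre \cite{Ser97} proved that $|\Fam^{\leq A}|/|\Fam|\to0$ for fixed $A$ when $\Fam$ is the set of eigenforms of fixed weight on $\Gamma_0(N)$, and $N\to\infty$ through integers prime to a fixed prime. Shin and Templier \cite{ST} extended this to classical groups under a hypothesis on the sequence of levels. Binder removed that hypothesis for unitary groups.

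\begin{thm}[\cite{Bin}]
Let $G$ be quasi-split, and fix a regular weight, a central character and $A\geq1$. Let $\Fam(\mathfrak n)$ be the corresponding cuspidal family of principal congruence level $\mathfrak n$, counted with multiplicity. Then $|\Fam^{\leq A}(\mathfrak n)|/|\Fam(\mathfrak n)|\to0$ as the norm of $\mathfrak n$ tends to infinity, with $\mathfrak n$ divisible by the conductor of the central character.
\end{thm}

Two quantitative questions remain. How fast may $A$ grow with the level? And is $|\Fam^{\leq A}|\ll|\Fam|^\alpha$ for some $\alpha<1$, as asked in \cite[p.~89]{Ser97} and \cite[\S1.4]{ST}?

The difficult case is Iwahori level. At principal congruence level the inertial types typically put large cyclotomic fields inside $\QQ(\pi)$. At Iwahori level $p$, almost every $\pi$ is an unramified twist of Steinberg at $p$, and this contributes only a field of bounded degree. To our knowledge, the only method available for typical $\pi$ at such levels has been Serre's, which compares the number of Weil numbers of degree at most $A$ with the rate of Plancherel equidistribution. It has not reached beyond $A\asymp\log\log N$; see \cite{Roy,MS,BPR,SS}. For fixed $A$ it saves powers of $\log N$ in \cite{ST}. For weight two forms of prime level it saves $\exp(c(\log N)^\beta)$, with $\beta<2/(A+2)$ \cite{SZ}. Degrees of size $\log N$ are known for a single Galois orbit at special levels \cite{BM}; see also \cite{LS}.

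We give a different method, which replaces $\log\log N$ by a power of $\log N$. We work with the following data.
\begin{itemize}
\item The extension $E/F$ is unramified at all finite places. The group $G$ is compact at the infinite places and quasi-split at the finite places. We fix $K=\prod K_v$ with every $K_v$ hyperspecial.
\item $\xi$ is an irreducible algebraic representation of $G(F_\infty)$. It is trivial on the central subgroup $\mu_E\subset G(F)$ of roots of unity, since otherwise our families are empty.
\item $N$ is a squarefree integer whose prime factors split completely in $E$. The subgroup $K_0(N)\subset K$ is Iwahori at the places dividing $N$ and equals $K_v$ elsewhere.
\end{itemize}

Let $\Fam(\xi,N)$ be the set of automorphic representations $\pi$ of $G$ which have $\pi_\infty\cong\xi^\vee$, a nonzero $K_0(N)$-fixed vector, and cuspidal base change to $\GL_n(\AAA_E)$. Only finitely many central characters occur, independently of $N$.

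For each embedding $\tau:E\to\CC$, the representation $\xi$ has a highest weight $\xi_{\tau,1}\geq\dots\geq\xi_{\tau,n}$. Put
$$\|\xi\|=1+\max_{\tau,i}|\xi_{\tau,i}|,\qquad
\delta(\xi)=\frac{\#\{\text{distinct dominant weights of }\xi\}}{\dim\xi}.$$
Our main theorem is the following.

\begin{thm}\label{Main}
There are constants $c,C>0$, depending only on $G$ and $K$, with the following property. If $p$ is a prime factor of $N$ and $A\geq1$ satisfies
\begin{equation}\label{Range}
\|\xi\|\,A\,(A+\log\log3N)\leq c\log p,
\end{equation}
then $\Fam(\xi,N)$ is nonempty and
$$\frac{|\Fam^{\leq A}(\xi,N)|}{|\Fam(\xi,N)|}\leq\Big(1+\frac Cp\Big)\,\delta(\xi).$$
\end{thm}

We have $\delta(\xi)<1$ whenever $\dim\xi>1$. So in every such weight, a positive proportion of the representations of large prime level $p$ have degree $\gg_\xi(\log p)^{1/2}$. For the adjoint representation with $n=3$, for example, $\delta(\xi)=4^{-[F:\QQ]}\leq1/16$. In higher rank the proportion tends to one as the weight grows. Write $g(\xi)=1+\min_{\tau,i}(\xi_{\tau,i}-\xi_{\tau,i+1})$.

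\begin{cor}\label{AlmostAll}
Let $n\geq3$ and $0<\theta<1$. Suppose that $p\to\infty$ and $g(\xi)\to\infty$, with $\|\xi\|\leq(\log p)^\theta$. Then all but a proportion $o(1)$ of the $\pi\in\Fam(\xi,p)$ satisfy
$$[\QQ(\pi):\QQ]\gg(\log p)^{(1-\theta)/2}.$$
\end{cor}

No average over weights is taken, and $g(\xi)$ may grow arbitrarily slowly.

For most weights we can say more. Put $b_\tau=\sum_i\xi_{\tau,i}$, and call $\xi$ \emph{fractional} if $n\nmid b_\tau$ for some $\tau$. The same definition applies to weights of $\GL_n$, and for classical modular forms it means that the weight is odd. In fractional weight we obtain a bound for each individual representation, with no self-duality assumption.

\begin{thm}\label{Individual}
Let $E$ be any totally real or CM field and let $n\geq2$. Let $\Pi$ be a regular algebraic cuspidal representation of $\GL_n(\AAA_E)$ of fractional weight $\xi$, unramified outside a positive integer $N$. Let $N_1$ be the product of the primes $p$ lying below a place $v$ such that $E_v=\QQ_p$ and $\Pi_v$ is a twist of the Steinberg representation. Then, for some $c=c(E,n)>0$,
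$$[\QQ(\Pi):\QQ]\geq c\,\frac{\log N_1}{\|\xi\|}-\log\log3N.$$
\end{thm}

Returning to $G$, we deduce the power saving asked for by Serre and by Shin and Templier, even with $A$ of size $\log N$.

\begin{cor}\label{Power}
Fix a fractional weight $\xi$ and $\epsilon>0$. There is $c'>0$ such that, for all $N$ as in the data above,
$$|\Fam^{\leq c'\log N}(\xi,N)|\ll_{\xi,\epsilon}N^{-1+\epsilon}\,|\Fam(\xi,N)|.$$
\end{cor}

This is a power saving because $|\Fam(\xi,N)|\asymp_\xi N^{u}$ for large $N$, where $u=[F:\QQ]\,n(n-1)/2$.

Theorem \ref{Main} is proved by the pigeonhole principle. Modulo $p$, an Iwahori subgroup sees only the set of weights of $\xi$, and not their multiplicities. The family therefore has far fewer Hecke eigensystems modulo $p$ than it has members. On the other hand, two representations with small fields of rationality cannot be congruent modulo a prime as large as $p$.

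The passage from algebraic coefficients to characters modulo $p$ goes back to Ash and Stevens \cite{AS}. For $\GL_2$, congruences modulo $p$ among forms of level $p$ were studied by Calegari and Stein \cite{CS}, and later by Anni--Ghitza--Medvedovsky and by Conti--Gr\"af. Hecke eigenvalues at primes dividing the level are used to bound degrees from below in \cite[Theorem 3]{BPR}. To exclude congruences we use Faltings' argument with traces of Frobenius \cite{Fal}, made effective in the manner of \cite{Ser81}.

That last step needs a zero-free half-plane for all Dedekind zeta functions, which we quote as Theorem \ref{QRH}. It comes from the 2026 preprints \cite{CT,Liu}, which build on \cite{OAI}. The four results above depend on it. It is also implied by the generalized Riemann hypothesis, and all our other inputs are published. The hypotheses on $E/F$ and $G$ are there so that Labesse's multiplicity one theorem applies.

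Section 2 collects background material. In Section 3 we count the members of the family and their eigensystems modulo $p$. In Section 4 we prove the results above, granting that a field of rationality is spanned by Hecke eigenvalues at small primes (Proposition \ref{Span}). That proposition is proved in Section 5. Section 6 describes what remains open.

\section{Background Material}

Implied constants depend only on $E$, $n$, $G$ and $K$ unless we indicate otherwise.

\subsection{Regular algebraic representations}

In this subsection $E$ is any totally real or CM field. A cuspidal representation $\Pi$ of $\GL_n(\AAA_E)$ is \emph{regular algebraic of weight} $\xi=(\xi_\tau)_\tau$ if $\Pi_\infty$ has the infinitesimal character of $\xi^\vee$. Its central character $\omega_\Pi$ is then given by $x\mapsto\prod_\tau\tau(x)^{-b_\tau}$ on the identity component of $E_\infty^\times$. The integer $b_\tau+b_{\bar\tau}$ is independent of $\tau$ and determines $|\omega_\Pi|$.

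Call a positive integer $R$ a \emph{modulus} for $\Pi$ if $2\disc(E)$ divides $R$ and $\Pi$ is unramified outside $R$. Let $\Sigma_R$ be the set of places $v\nmid R$ of $E$ whose norm $q_v$ is prime. For $v\in\Sigma_R$, let $T_v$ be the spherical Hecke operator attached to $\diag(q_v,1,\dots,1)\in\GL_n(E_v)$, and let $a_v(\Pi)\in\QQ(\Pi)$ be its eigenvalue.

\begin{lem}\label{Algebraic}
Let $\Pi$ be regular algebraic and cuspidal, of weight $\xi$ and with modulus $R$.
\begin{enumerate}[(a)]
\item $\QQ(\Pi)$ is a number field. For $\sigma\in\Aut(\CC)$, the representation ${}^\sigma\Pi^\infty$ is the finite part of a regular algebraic cuspidal ${}^\sigma\Pi$ of weight $(\xi_{\sigma^{-1}\tau})_\tau$. These conjugates correspond bijectively to the embeddings of $\QQ(\Pi)$, and $|\omega_{{}^\sigma\Pi}|=|\omega_\Pi|$.
\item Fix an isomorphism $\ol\QQ_2\cong\CC$. There is a continuous representation $\rho_\Pi:\Gal(\ol E/E)\to\GL_n(\ol\QQ_2)$, unramified outside $R$, such that for $v\nmid R$ the eigenvalues of the geometric Frobenius $\Frob_v$ are $q_v^{(n-1)/2}$ times the Satake parameters of $\Pi_v$. In particular $\tr\rho_\Pi(\Frob_v)=a_v(\Pi)$ for $v\in\Sigma_R$.
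\item For $v\in\Sigma_R$, the number $q_v^{\|\xi\|}a_v(\Pi)$ is an algebraic integer, and its conjugates have absolute value at most $q_v^{\,n+2\|\xi\|}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \cite[Th\'eor\`eme 3.13]{Clo}; the assertion on central characters follows from the description of the weight. Part (b) is \cite[Theorem A]{HLTT}.

For (c), write $q=q_v$. By \cite[\S3.5]{Clo}, $a_v(\Pi)$ is an eigenvalue of $T_v$ on the cohomology of an arithmetic quotient with coefficients in $\xi$. Fix a prime $\ell$ and an isomorphism $\ol\QQ_\ell\cong\CC$. The representation $\xi$ has an $\ell$-adic lattice which is stable under $\GL_n(\OO_E\otimes\ZZ_\ell)$ and is the sum of its weight spaces. The element $\diag(q,1,\dots,1)$ at $v$ acts on the coefficients trivially if $\ell\neq q$. If $\ell=q$, it acts on each weight space by $q^j$ with $|j|<\|\xi\|$. Hence $q^{\|\xi\|}T_v$ acts on the cohomology of the lattice, and its eigenvalues are integral at every finite place.

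The twist of $\Pi$ by $|\omega_\Pi|^{-1/n}\circ\det$ is unitary, and $T_v$ is a sum of at most $q^n$ cosets. Since $|\omega_{\Pi,v}(q)|^{1/n}\leq q^{\|\xi\|}$, we get $|a_v(\Pi)|\leq q^{n+\|\xi\|}$. The same bound holds for each ${}^\sigma\Pi$.
\end{proof}

\subsection{Base change for unitary groups}

Now let $E/F$, $G$ and $K$ be as in the Introduction. Since $E/F$ is unramified at all finite places, $F\neq\QQ$. If a place $v$ of $F$ splits in $E$, each place $w$ above it identifies $G(F_v)$ with $\GL_n(E_w)$ and $K_v$ with $\GL_n(\OO_{E_w})$.

\begin{thm}[{\cite[Corollaire 5.3, Th\'eor\`emes 5.4 and 5.9]{Lab}}]\label{BC}
Let $\pi$ be an automorphic representation of $G$ with $\pi_\infty\cong\xi^\vee$ and $\pi_v^{K_v}\neq0$ at every inert place $v$. There is an isobaric sum $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_r$ of conjugate self-dual discrete representations of general linear groups over $E$ with the following properties. It has the infinitesimal character of weight $\xi$, it satisfies $\Pi_w\cong\pi_v$ at split places, and it is the unramified base change of $\pi_v$ at inert places. If $\Pi$ is cuspidal, then $\pi$ has automorphic multiplicity $m(\pi)=1$.
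\end{thm}

Unramified base change for unitary groups is injective, so $\Pi$ determines $\pi$. If $\pi_v$ is a twist of Steinberg at some split place, then $\Pi$ is cuspidal. Indeed, neither a proper isobaric sum nor a residual representation has an essentially square-integrable local component.

\subsection{Representations with Iwahori-fixed vectors}

Let $I\subset\GL_n(\ZZ_q)$ be the standard Iwahori subgroup. Let $J_i=I\cup Is_iI$, where $s_1,\dots,s_{n-1}$ are the simple reflections. We write $\St$ for the Steinberg representation of $\GL_n(\QQ_q)$. We write $\st$ for the Steinberg representation of $\GL_n(\FF_q)$, inflated to $\GL_n(\ZZ_q)$. The latter is self-dual, is defined over $\ZZ$, has dimension $q^{n(n-1)/2}$, and has a line of $I$-fixed vectors.

\begin{lem}\label{Local}
Let $\pi$ be an irreducible representation of $\GL_n(\QQ_q)$ with $\pi^I\neq0$.
\begin{enumerate}[(a)]
\item The multiplicity of $\st$ in $\pi$ is at most $n!$. It equals $1$ if $\pi$ is generic.
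\item If $\pi$ is not a twist of $\St$, then $\pi^{J_i}\neq0$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Bor}, $\pi$ embeds in an unramified principal series, so $\dim\pi^I\leq n!$. If $\pi$ is generic, it is induced from a product of unramified twists of Steinberg representations. Its vectors fixed by the first congruence subgroup then form the representation of $\GL_n(\FF_q)$ parabolically induced from the Steinberg representation of a Levi subgroup. This contains $\st$ once, which proves (a).

The operator $[Is_iI]$ on $\pi^I$ satisfies $(X+1)(X-q)=0$, and its $q$-eigenspace is $\pi^{J_i}$. If all these spaces vanish, every $[Is_iI]$ acts by $-1$. The Iwahori--Hecke algebra is generated by these operators, one element normalizing $I$, and its inverse. So the simple module $\pi^I$ is one-dimensional, and it is the module of an unramified twist of $\St$. This proves (b).
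\end{proof}

\section{Hecke Eigensystems Modulo the Level}

\subsection{The size of the family}

Write $G(\AAA_F^\infty)=\coprod_{i=1}^hG(F)g_iK$ and $\Gamma_i=G(F)\cap g_iKg_i^{-1}$. Each $\Gamma_i$ is finite and meets the center of $G$ in $\mu_E$. Put
$$m=\sum_{i=1}^h\frac{|\mu_E|}{|\Gamma_i|}.$$
For a finite-dimensional smooth representation $W$ of $K$, let
$$M(\xi,W)=\Hom_{G(F_\infty)\times K}\big(\xi^\vee\otimes W^\vee,\,L^2(G(F)\backslash G(\AAA_F))\big).$$
Decomposing spectrally, and evaluating at the points $g_i$, we obtain
\begin{equation}\label{Dim}
\dim M(\xi,W)=\sum_{\pi_\infty\cong\xi^\vee}m(\pi)\dim\Hom_K(W^\vee,\pi^\infty)=\sum_{i=1}^h\dim(\xi\otimes W)^{\Gamma_i}.
\end{equation}
Here $\gamma\in\Gamma_i$ acts on $W$ through $g_i^{-1}\gamma g_i$. We call the term of the middle sum indexed by $\pi$ the \emph{contribution} of $\pi$.

For a prime $q\mid N$, the group $K$ surjects onto $H_q=\GL_n(\FF_q)^{[F:\QQ]}$. Let $B_q\subset H_q$ be the upper triangular subgroup, and let $\st_q$ be the Steinberg representation of $H_q$. Put $\st_N=\bigotimes_{q\mid N}\st_q$, so that $\dim\st_N=N^u$.

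In the rest of this section, $p$ is a prime factor of $N$ which divides none of the orders $|\Gamma_i|$.

\begin{lem}\label{Mass}
We have $\dim M(\xi,\st_N)=(m+O(1/p))\,N^u\dim\xi$. For every character $\vartheta$ of the diagonal torus of $H_p$,
$$\dim M\big(\xi,\ \Ind_{B_p}^{H_p}\vartheta\otimes\st_{N/p}\big)\leq(m+O(1/p))\,N^u\dim\xi.$$
\end{lem}

\begin{proof}
Compute the last sum in \eqref{Dim} by averaging characters. Let $\gamma\in\Gamma_i$ be noncentral. Its eigenvalues are roots of unity of order prime to $p$, and they are not all equal. So its image in $H_p$ is semisimple and noncentral, and has $O(p^{u-1})$ fixed points on $H_p/B_p$. Its trace on $\Ind\vartheta$ is therefore $O(p^{u-1})$. The same is true of its trace on $\st_p$, since $\st_p$ is a subrepresentation of $\Ind1$ of codimension $O(p^{u-1})$.

Bounding the traces on $\xi$ and $\st_{N/p}$ by the dimensions, we see that the noncentral elements contribute $O(N^u\dim\xi/p)$ in both cases. The central elements act trivially on $\xi\otimes\st_N$, which gives the first assertion. The second follows because $\dim\Ind\vartheta=p^u(1+O(1/p))$.
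\end{proof}

For each prime $q\mid N$, choose a place $v_q$ of $F$ above $q$.

\begin{lem}\label{NonSt}
There is a constant $C_1$ with the following property. Let $N'\mid N$. The representations $\pi$ such that no $\pi_{v_q}$ with $q\mid N'$ is a twist of $\St$ contribute in total at most
$$h\,N^u\dim\xi\ \prod_{q\mid N'}\frac{C_1}{q}$$
to $\dim M(\xi,\st_N)$.
\end{lem}

\begin{proof}
Form $W$ from $\st_N$ by replacing the tensor factor $\st$ at $v_q$ by $\bigoplus_i\Ind_{J_i}^{\GL_n(\ZZ_q)}1$, for each $q\mid N'$. Each new factor has dimension $O(q^{n(n-1)/2-1})$. By Lemma \ref{Local}, the contribution of one of our $\pi$ to $\dim M(\xi,\st_N)$ is at most $\prod_{q\mid N'}n!$ times its contribution to $\dim M(\xi,W)$. Finally $\dim M(\xi,W)\leq h\dim\xi\dim W$ by \eqref{Dim}.
\end{proof}

\begin{prop}\label{Size}
Each $\pi\in\Fam(\xi,N)$ contributes exactly $1$ to $\dim M(\xi,\st_N)$, and
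$$|\Fam(\xi,N)|=(m+O(1/p))\,N^u\dim\xi.$$
\end{prop}

\begin{proof}
If $\pi\in\Fam(\xi,N)$, then $m(\pi)=1$. Its components at places dividing $N$ are components of a cuspidal representation of $\GL_n(\AAA_E)$, hence generic. So it contributes $1$ by Lemma \ref{Local}(a).

Any other $\pi$ with a nonzero contribution has a $K_0(N)$-fixed vector, so its base change is not cuspidal. Thus $\pi_{v_p}$ is not a twist of $\St$. Now apply Lemma \ref{Mass}, and Lemma \ref{NonSt} with $N'=p$.
\end{proof}

\begin{rem}
In \cite{Bin,ST} each $\pi$ is weighted by $m(\pi)$ times the dimension of its space of fixed vectors, and there is no condition on base change. When $N=p$, the total weight is $\dim M(\xi,\Ind1)=(1+O(1/p))|\Fam(\xi,p)|$. So with that convention, the proportion in Theorem \ref{Main} changes by $O(1/p)$.
\end{rem}

\subsection{The number of eigensystems modulo $p$}

Put $R=2|\disc(E)|N$. For $\pi\in\Fam(\xi,N)$ with base change $\Pi$, and for $v\in\Sigma_R$, write $a_v(\pi)=a_v(\Pi)$. The place of $F$ below $v$ is split. So $T_v$ is also a Hecke operator on $G$, with eigenvalue $a_v(\pi)$ on $\pi$. In particular $a_v(\pi)\in\QQ(\pi)$.

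Fix an isomorphism $\ol\QQ_p\cong\CC$. It determines a prime $\PP$ above $p$ of the ring of algebraic integers in $\CC$. Each $a_v(\pi)$ is integral at $\PP$ by Lemma \ref{Algebraic}(c).

\begin{prop}\label{ModP}
As $\pi$ runs through $\Fam(\xi,N)$, the system $(a_v(\pi)\bmod\PP)_{v\in\Sigma_R}$ takes at most
$$(m+O(1/p))\,N^u\,\delta(\xi)\dim\xi$$
distinct values.
\end{prop}

\begin{proof}
We use algebraic modular forms \cite{Gro}. Let $W$ be a finitely generated $\ZZ_p$-module on which $K$ acts continuously through its components at $N$. Put
$$S(W)=\{\phi:G(F)\backslash G(\AAA_F^\infty)\to W\ \mid\ \phi(gk)=k^{-1}\phi(g)\text{ for }k\in K\}\cong\bigoplus_{i=1}^hW^{\Gamma_i}.$$
The operators $T_v$, $v\in\Sigma_R$, act on $S(W)$ functorially in $W$. The functor $S$ is exact because $p\nmid|\Gamma_i|$. If $pW=0$, we say that an eigensystem \emph{occurs for} $W$ if it is a composition factor of $S(W)\otimes\ol\FF_p$.

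Since $p$ splits completely, $G(F\otimes\QQ_p)=\GL_n(\QQ_p)^{[F:\QQ]}$. The chosen isomorphism $\ol\QQ_p\cong\CC$ makes $\xi$ a representation of this group. Let $V$ be a $\ZZ_p$-form of $\xi$ which is a representation of the group scheme $\GL_n^{[F:\QQ]}$, and use integral forms of the representations $\st_q$. Then
$$S(V\otimes\st_N)\otimes_{\ZZ_p}\CC\cong M(\xi,\st_N),$$
compatibly with the $T_v$. By Proposition \ref{Size}, the eigensystem of each $\pi\in\Fam(\xi,N)$ appears in this space. Reducing a primitive eigenvector, we find that its reduction modulo $\PP$ occurs for $\ol V\otimes\ol{\st}_p\otimes\ol{\st}_{N/p}$, where the bar denotes reduction modulo $p$. By exactness it occurs for $U\otimes\ol{\st}_{N/p}$, for some composition factor $U$ of the $H_p$-module $\ol V\otimes\ol{\st}_p$.

Since $\st_p\subset\Ind_{B_p}^{H_p}1$, the module $U$ is a composition factor of
$$\ol V\otimes\Ind_{B_p}^{H_p}1=\Ind_{B_p}^{H_p}\big(\ol V|_{B_p}\big).$$
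The composition factors of $\ol V|_{B_p}$ are the characters $\mu:B_p\to\FF_p^\times$ given by the weights $\mu$ of $\xi$. So $U$ is a composition factor of some $\Ind\mu$.

Let $\tilde\mu$ be the Teichm\"uller lift of $\mu$. For $w$ in the Weyl group $S_n^{[F:\QQ]}$, the principal series $\Ind\tilde\mu$ and $\Ind w\tilde\mu$ of $H_p$ have the same character. Their reductions therefore have the same composition factors. The set of weights of $\xi$ is stable under the Weyl group, so we may take $\mu$ to be dominant.

Thus every system in question occurs for $\Ind\mu\otimes\ol{\st}_{N/p}$, where $\mu$ is one of the $\delta(\xi)\dim\xi$ dominant weights of $\xi$. For a given $\mu$, the number of systems which occur is at most
$$\dim_{\FF_p}S\big(\Ind\mu\otimes\ol{\st}_{N/p}\big)=\dim M\big(1,\ \Ind\tilde\mu\otimes\st_{N/p}\big)\leq(m+O(1/p))\,N^u.$$
The equality holds by exactness, and the inequality is Lemma \ref{Mass} for the trivial weight.
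\end{proof}

\section{Proof of the Theorems, Granting a Spanning Result}

\subsection{Discriminants and congruences}

In this subsection $E$ is any totally real or CM field. Let $\Pi_1,\dots,\Pi_r$ be regular algebraic cuspidal representations of $\GL_n(\AAA_E)$ with a common modulus $R$. Assume that no two are conjugate under $\Aut(\CC)$, and that their central characters have the same absolute value. Put
$$\BB=\prod_{i=1}^r\QQ(\Pi_i),\qquad D=\dim_\QQ\BB,\qquad a_v=(a_v(\Pi_i))_i\in\BB.$$
We postpone the proof of the next proposition to Section 5.

\begin{prop}\label{Span}
There are places $v_1,\dots,v_D\in\Sigma_R$ with
$$\log q_{v_j}\ll D+\log\log3R$$
such that $a_{v_1},\dots,a_{v_D}$ is a $\QQ$-basis of $\BB$. The implied constant depends only on $E$ and $n$.
\end{prop}

Let $\kappa$ be the maximum of $\|\xi\|$ over the weights $\xi$ of the $\Pi_i$. Put $x_j=q_{v_j}^\kappa a_{v_j}$ and
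$$\Delta=\det\big(\sigma(x_j)\big)_{\sigma,j}^2,$$
where $\sigma$ runs over the $D$ ring homomorphisms $\BB\to\CC$. By Lemma \ref{Algebraic}(c), the $x_j$ span a lattice of full rank in the ring of integers of $\BB$. So $\Delta$ is a nonzero integer divisible by $\prod_i\disc\QQ(\Pi_i)$. The same lemma and Hadamard's inequality give
\begin{equation}\label{Disc}
\log|\Delta|\leq D\log D+2(n+2\kappa)\sum_j\log q_{v_j}\ll\kappa\,D\,(D+\log\log3R).
\end{equation}

\begin{lem}\label{Inject}
Let $\Pi\not\cong\Pi'$ be regular algebraic cuspidal representations of the same weight $\xi$, with modulus $R$ and with fields of rationality of degree at most $A$. Let $\PP$ be a prime of the ring of algebraic integers in $\CC$ lying above a prime $p\mid R$. If $a_v(\Pi)\equiv a_v(\Pi')\pmod\PP$ for all $v\in\Sigma_R$, then
$$\log p\ll\|\xi\|\,A\,(A+\log\log3R).$$
\end{lem}

\begin{proof}
If $\Pi'$ is conjugate to $\Pi$, apply the construction above to $\Pi$ alone. Otherwise apply it to $\Pi$ and $\Pi'$. In both cases $D\leq2A$, and there are distinct homomorphisms $\sigma,\sigma':\BB\to\CC$ with $\sigma(a_v)=a_v(\Pi)$ and $\sigma'(a_v)=a_v(\Pi')$. The corresponding rows of the matrix defining $\Delta$ are congruent modulo $\PP$. Hence $p\mid\Delta$, and the lemma follows from \eqref{Disc}.
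\end{proof}

\subsection{Proof of the main theorem}

Let $\pi\in\Fam(\xi,N)$ have base change $\Pi$, and put $R=2|\disc(E)|N$. By Proposition \ref{Span}, the field $\QQ(\Pi)$ is spanned by the numbers $a_v(\pi)$. Therefore
\begin{equation}\label{Contain}
\QQ(\Pi)\subset\QQ(\pi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main}]
If $c$ is small, then \eqref{Range} forces $p$ to be large. So $p$ divides none of the $|\Gamma_i|$, and $\Fam(\xi,N)$ is nonempty by Proposition \ref{Size}.

Distinct members of $\Fam^{\leq A}(\xi,N)$ have distinct cuspidal base changes. By \eqref{Contain}, the fields of rationality of these have degree at most $A$. We also have $A+\log\log3R\ll A+\log\log3N$. So if $c$ is small enough, Lemma \ref{Inject} and \eqref{Range} show that the map
$$\pi\longmapsto(a_v(\pi)\bmod\PP)_{v\in\Sigma_R}$$
is injective on $\Fam^{\leq A}(\xi,N)$. Propositions \ref{ModP} and \ref{Size} now give
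\[
\frac{|\Fam^{\leq A}(\xi,N)|}{|\Fam(\xi,N)|}\leq\frac{(m+O(1/p))\,N^u\,\delta(\xi)\dim\xi}{(m+O(1/p))\,N^u\dim\xi}=\big(1+O(1/p)\big)\,\delta(\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{AlmostAll}]
Take $A=(c/2)^{1/2}(\log p)^{(1-\theta)/2}$. For large $p$ we have $A\geq\log\log3p$, so \eqref{Range} holds. It remains to show that $\delta(\xi)\to0$.

The quantity $\delta(\xi)$ is a product over the infinite places of $F$. Consider one factor, with highest weight $\lambda_1\geq\dots\geq\lambda_n$. Put $X=\lambda_1-\lambda_n+1$ and $g=g(\xi)$. Every weight has entries in $[\lambda_n,\lambda_1]$ with a fixed sum, so there are at most $X^{n-1}$ distinct weights. By Weyl's formula, the dimension is $\gg\prod_{i<j}(\lambda_i-\lambda_j+1)$. The pair $(1,n)$ contributes $X$ to this product. For $1<i<n$, the pairs $(1,i)$ and $(i,n)$ together contribute at least $gX/2$. Each remaining pair contributes at least $g$. So the dimension is $\gg X^{n-1}g^{(n-1)(n-2)/2}$, and
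\[
\delta(\xi)\ll g(\xi)^{-[F:\QQ](n-1)(n-2)/2}.\qedhere
\]
\end{proof}

\subsection{Fractional weights}

In fractional weight, a Steinberg component forces the field of rationality to ramify at the level.

\begin{lem}\label{Ramified}
In the situation of Theorem \ref{Individual}, put $d=[\QQ(\Pi):\QQ]$. For every $p\mid N_1$,
$$\operatorname{ord}_p\disc\QQ(\Pi)\geq\frac{d}{2[E:\QQ]}.$$
\end{lem}

\begin{proof}
Choose $v\mid p$ with $E_v=\QQ_p$ and $\Pi_v=\St\otimes(\chi\circ\det)$. The representation $\St$ is defined over $\QQ$, and its twists are pairwise non-isomorphic. Hence $\alpha=\chi(p)$ lies in $\QQ(\Pi)$.

Let $x$ generate the $j$-th power of the prime ideal of $v$, for some $j\geq1$, and take $x$ totally positive if $E$ is real. We have $\omega_\Pi(x)=1$ and $\omega_{\Pi,v}=\chi^n$. At every finite place, $\omega_\Pi$ sends units to roots of unity. Therefore
$$\alpha^{nj}=\zeta\prod_\tau\tau(x)^{b_\tau}$$
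for a root of unity $\zeta$.

Fix a valuation $\val$ on $\ol\QQ\subset\CC$ with $\val(p)=1$. Since $E_v=\QQ_p$, there is exactly one embedding $\tau_0$ of $E$ for which $\val\circ\tau_0$ defines the place $v$. We have $\val(\tau_0x)=j$, and $\val(\tau x)=0$ for $\tau\neq\tau_0$. It follows that
$$\val(\sigma\alpha)=b_{\sigma^{-1}\tau_0}/n\qquad\text{for all }\sigma\in\Gal(\ol\QQ/\QQ).$$
Under Haar measure, $\sigma^{-1}\tau_0$ is uniformly distributed among the embeddings of $E$, and $\sigma|_{\QQ(\Pi)}$ is uniformly distributed among those of $\QQ(\Pi)$. Since $\xi$ is fractional, $\val(\sigma\alpha)\notin\ZZ$ for at least $d/[E:\QQ]$ embeddings of $\QQ(\Pi)$. Each of these defines a ramified prime $\mathfrak p\mid p$ of $\QQ(\Pi)$, and a prime $\mathfrak p$ is defined by $e_{\mathfrak p}f_{\mathfrak p}$ embeddings. Hence
\[
\operatorname{ord}_p\disc\QQ(\Pi)\geq\sum_{\mathfrak p\mid p}(e_{\mathfrak p}-1)f_{\mathfrak p}\geq\frac12\sum_{\mathfrak p\mid p,\ e_{\mathfrak p}>1}e_{\mathfrak p}f_{\mathfrak p}\geq\frac d{2[E:\QQ]}.\qedhere
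\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Individual}]
Apply \eqref{Disc} to $\Pi$ alone, with $R=2|\disc(E)|N$. Together with Lemma \ref{Ramified}, it gives
$$\frac{d\log N_1}{2[E:\QQ]}\leq\log|\disc\QQ(\Pi)|\ll\|\xi\|\,d\,(d+\log\log3N).$$
Now divide by $d\,\|\xi\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Power}]
We may assume that $N$ is large. Its largest prime factor is then large, so $|\Fam(\xi,N)|\asymp N^u\dim\xi$ by Proposition \ref{Size}.

Put $c'=c\epsilon/(4\|\xi\|)$, with $c$ as in Theorem \ref{Individual}. Let $\pi\in\Fam^{\leq c'\log N}(\xi,N)$, and let $N'$ be the product of the primes $q\mid N$ such that $\pi_{v_q}$ is not a twist of $\St$. Apply Theorem \ref{Individual} to the base change of $\pi$. By \eqref{Contain} we obtain $N/N'\leq N^{\epsilon/2}$ once $N$ is large.

By Proposition \ref{Size} and Lemma \ref{NonSt}, the proportion of such $\pi$ is therefore
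\[
\ll\sum_{\substack{N'\mid N\\N'\geq N^{1-\epsilon/2}}}\ \prod_{q\mid N'}\frac{C_1}q\ \leq\ N^{-1+\epsilon/2}\prod_{q\mid N}(1+C_1)\ \ll_\epsilon\ N^{-1+\epsilon}.\qedhere
\]
\end{proof}

\section{Spanning the Field of Rationality by Eigenvalues at Small Primes}

We now prove Proposition \ref{Span}.

\subsection{Small primes with prescribed Frobenius}

\begin{thm}[{\cite[Theorem 1.1]{CT}; see also \cite{Liu}}]\label{QRH}
There is an absolute constant $\eta\in(0,1/2]$ such that, for every number field $L$, the Dedekind zeta function $\zeta_L(s)$ has no zero with $\operatorname{Re}s>1-\eta$.
\end{thm}

The value $\eta=1/32$ is given in \cite{CT}, which is accompanied by a Lean formalization. An effective Chebotarev theorem under such a zero-free region is proved in \cite{FSW}. We include a proof of the simple consequence that we need, following \cite{LO}.

\begin{lem}\label{Cheb}
There is an absolute constant $B$ with the following property. Let $L/E$ be a finite Galois extension such that $L/\QQ$ is unramified outside $R$. Then every element of $\Gal(L/E)$ is a Frobenius element at some $v\in\Sigma_R$ with
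$$q_v\leq\big(2[L:\QQ]\log3R\big)^B.$$
\end{lem}

\begin{proof}
It makes no difference whether arithmetic or geometric Frobenius is used. Put $Y=2[L:\QQ]\log3R$. Hensel's bound for the different gives $\log|\disc L|\ll Y^2$; see \cite[\S1]{Ser81}.

Fix $g\in\Gal(L/E)$, and let $L_0$ be its fixed field. View the characters $\psi$ of the cyclic group $\langle g\rangle$ as primitive Hecke characters of $L_0$. Then $\zeta_L(s)=\prod_\psi L(s,\psi)$. Each factor is holomorphic away from $s=1$ and does not vanish at $s=1$. So by Theorem \ref{QRH} no factor has a zero with $\operatorname{Re}s>1-\eta$.

The conductor of each $L(s,\psi)$ is at most $|\disc L|$. The standard estimates for the number of zeros in a strip of height one and for the logarithmic derivative \cite[\S5]{LO} then give
$$\frac{L'}{L}(s,\psi)\ll Y^2\log(|s|+2)\qquad\text{on the line }\operatorname{Re}s=1-\eta/2.$$
Integrate $-\frac{L'}{L}(s,\psi)\Gamma(s)x^s$ over the line $\operatorname{Re}s=2$ and shift the contour to this line. For $x\geq2$ we get
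$$\sum_\fa\Lambda(\fa)\psi(\fa)e^{-\Nm\fa/x}=\mathbf 1_{\psi=1}\,x+O\big(Y^2x^{1-\eta/2}\big),$$
where $\fa$ runs over the ideals of $L_0$. Multiply by $\ol{\psi(g)}$ and average over $\psi$. The main term becomes $x/|\langle g\rangle|\geq x/Y$.

The ideals whose norm is not prime contribute $O(Yx^{1/2})$. Those whose norm is a prime dividing $R$, or exceeds $x^2$, contribute $O(Y)$. What remains is a sum over the primes of $L_0$ with Artin symbol $g$ whose norm is a prime $q\nmid R$ with $q\leq x^2$.

Take $x=Y^{B/2}$. Since $Y>2$, the main term exceeds all the error terms if $B$ is a large enough absolute constant. So such a prime of $L_0$ exists. The place $v$ of $E$ below it has the same residue field. Hence $v\in\Sigma_R$, and $g$ is a Frobenius element at $v$.
\end{proof}

\subsection{Independence of the conjugates}

Keep the notation of Proposition \ref{Span}. Each homomorphism $\sigma:\BB\to\CC$ determines a conjugate $\Pi_\sigma$ of one of the $\Pi_i$, with $a_v(\Pi_\sigma)=\sigma(a_v)$. These $D$ representations are pairwise non-isomorphic, and their central characters have a common absolute value $|\omega|$. Fix $\ol\QQ_2\cong\CC$ and write $\rho_\sigma=\rho_{\Pi_\sigma}$. Each $\rho_\sigma$ is a representation of the Galois group $\mathcal G$ of the maximal extension of $E$ unramified at the finite places outside $R$.

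\begin{lem}\label{Indep}
The functions $\tr\rho_\sigma$ on $\mathcal G$ are linearly independent over $\ol\QQ_2$.
\end{lem}

\begin{proof}
We do not assume that the $\rho_\sigma$ are irreducible, so we use $L$-functions. Let $\Pi_\sigma^u$ be the unitary twist of $\Pi_\sigma$ by $|\omega|^{-1/n}\circ\det$, and let $X_\sigma(v)$ be its Satake parameter at $v\nmid R$.

Suppose that $\sum_\sigma c_\sigma\tr\rho_\sigma=0$. The eigenvalues of $\rho_\sigma(\Frob_v)$ are those of $X_\sigma(v)$ multiplied by a nonzero scalar independent of $\sigma$. Hence $\sum_\sigma c_\sigma\tr X_\sigma(v)^k=0$ for all $v\nmid R$ and $k\geq1$. Write $L^R$ for the Euler product over finite places prime to $R$. For $\operatorname{Re}s$ large,
$$-\sum_{\sigma,\sigma'}c_\sigma\ol{c_{\sigma'}}\,\frac{(L^R)'}{L^R}\big(s,\Pi^u_\sigma\times(\Pi^u_{\sigma'})^\vee\big)=\sum_{v\nmid R}\sum_{k\geq1}\frac{\log q_v}{q_v^{ks}}\Big|\sum_\sigma c_\sigma\tr X_\sigma(v)^k\Big|^2=0.$$
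These Rankin--Selberg $L$-functions continue meromorphically. At $s=1$ they have a simple pole if $\sigma=\sigma'$, and are finite and nonzero otherwise \cite{JS,Sha}. Taking the residue at $s=1$ gives $\sum_\sigma|c_\sigma|^2=0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{Span}]
Consider the continuous class function
$$t=(\tr\rho_\sigma)_\sigma:\mathcal G\longrightarrow\prod_\sigma\ol\QQ_2=\BB\otimes\ol\QQ_2.$$
We have $t(\Frob_v)=a_v$ for $v\in\Sigma_R$, and these Frobenius elements are dense in $\mathcal G$. So $t$ takes values in $\BB\otimes\QQ_2$. By Lemma \ref{Indep}, its values span $\BB\otimes\QQ_2$.

Extend $t$ linearly to $\QQ_2[\mathcal G]$, and let
$$\mathcal J=\{y\in\QQ_2[\mathcal G]:t(yg)=0\text{ for all }g\in\mathcal G\}.$$
This is a two-sided ideal. It is defined by $\QQ_2$-linear equations, so $\mathcal J\otimes\ol\QQ_2$ is the subspace of $\ol\QQ_2[\mathcal G]$ defined by the same equations. That subspace contains the kernel of $\bigoplus_\sigma\rho_\sigma$. Therefore
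$$\dim_{\QQ_2}\QQ_2[\mathcal G]/\mathcal J\leq n^2D.$$

Finitely many of the maps $y\mapsto t(yg)$ embed this quotient in a power of $\BB\otimes\QQ_2$. So $\mathcal G$ maps to the quotient continuously, with compact image. The image $\OO$ of $\ZZ_2[\mathcal G]$ is thus a ring which is a free $\ZZ_2$-module of rank at most $n^2D$.

Let $L/E$ be the extension cut out by $\mathcal G\to(\OO/2\OO)^\times$. Then $[L:E]\leq2^{n^2D}$, and $L/\QQ$ is unramified outside $R$. By Lemma \ref{Cheb}, every element of $\Gal(L/E)$ is the image of a Frobenius element at some $v\in\Sigma_R$ with
\begin{equation}\label{Small}
\log q_v\leq B\log\big(2^{n^2D+1}[E:\QQ]\log3R\big)\ll D+\log\log3R.
\end{equation}
These Frobenius elements span $\OO/2\OO$, so they span $\OO$ by Nakayama's lemma.

The map $t$ factors through $\OO$. It follows that the $a_v$ with $v$ as in \eqref{Small} span $\BB\otimes\QQ_2$ over $\QQ_2$. They lie in $\BB$, so they span $\BB$ over $\QQ$. Any basis chosen among them has the required properties.
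\end{proof}

\section{Other Groups and Other Weights}

The proof of Theorem \ref{Main} uses three properties of $G$: a count of cohomological forms at Iwahori level, a transfer to a general linear group for which Galois representations are known, and a bound on automorphic multiplicities. We expect it to extend to other classical groups and to Siegel modular forms, with $\delta(\xi)$ multiplied by a constant. We have not carried this out.

The questions of the Introduction remain open in several cases. If $\xi$ is fixed and not fractional, we bound the proportion of exceptions only by $\delta(\xi)+o(1)$. We obtain no power saving there, and for one-dimensional $\xi$ we obtain nothing. In particular, Serre's original question on a power saving for forms of even weight on $\Gamma_0(N)$ is not settled here.

Finally, condition \eqref{Range} requires $\|\xi\|\ll\log p/\log\log p$, since the prime $p$ must be larger than the Hecke eigenvalues being compared. So the method does not reach the case of fixed level and growing weight.

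\end{document}
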